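\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{\widetilde}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathrm H}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\per}{\mathsf{per}}

\begin{document}

\title{A complete derived invariant for infinite and periodic graded gentle algebras}
\author{Claude}
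\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the surface model of a graded gentle algebra is a complete derived invariant even when the quiver is infinite, so that the surface may have infinite type. Neither smoothness nor properness is assumed, and the field is arbitrary. The result also holds for the periodic derived categories of every even period, with the line field taken modulo the period.

The equivalences need not be exact or linear: the underlying category of perfect complexes already determines the field, the period and the graded surface. For finite quivers we deduce a complete list of numerical invariants in every even period.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deciding whether two algebras have equivalent derived categories is hard, and complete answers are known for few classes of algebras. For gentle algebras the answer is geometric. A graded gentle algebra is encoded by a dissection of an oriented surface with a line field \cite{HKK17,LP20,OPS18}. In the homologically smooth case, its perfect derived category is the partially wrapped Fukaya category of that surface.

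That the surface can be recovered from the derived category was proved for finite-dimensional ungraded gentle algebras in \cite{APS23,O19}. Jin, Schroll and Wang \cite[Theorem 1.4]{JSW} proved it for homologically smooth graded gentle algebras, as conjectured in \cite{LP20}. Opper \cite{O25}, working in characteristic different from $2$, extended this to algebras which are homologically smooth or proper, and to wrapped Fukaya categories of punctured surfaces. Derived invariants of gentle orders were found by Gnedin \cite{G25}.

All these results concern finite quivers, $\Z$-gradings and triangle equivalences. The first two restrictions exclude natural examples. The graded modules over a gentle algebra are the modules over a covering, whose quiver is usually infinite, and Fukaya categories are often graded only modulo an even integer. The two main tools of \cite{JSW} are not available there: the numerical classification of line fields is confined to finite type, and a non-zero periodic category has no silting object. In this paper we remove all three restrictions.

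\subsection{A complete invariant for arbitrary gentle quivers}

Our gentle quivers are connected but may be infinite. The surface model $(\Sigma_A,\eta_A)$ of a graded gentle algebra $A$ is a non-compact surface with boundary, together with a line field. For a finite quiver it is the usual model with its stops deleted. For an even integer $N\ge0$, let $\D_N(A)$ be the derived category of $\Z/N$-graded dg $A$-modules and $\per_N(A)$ its subcategory of perfect objects. Thus $\D_0(A)=\D(A)$.

\begin{Thm}[Theorem \ref{Thm:main}]\label{Thm:A}
Let $A$ and $B$ be graded gentle algebras, with finite or infinite quivers, over fields $\Bbbk$ and $\Bbbk'$. Let $N,N'\ge0$ be even. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\D_N(A)$ and $\D_{N'}(B)$ are triangle equivalent.
\item $\D_N(A)$ and $\D_{N'}(B)$ are equivalent as categories.
\item $\per_N(A)$ and $\per_{N'}(B)$ are equivalent as categories.
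\item $\Bbbk\cong\Bbbk'$, $N=N'$, and some orientation preserving diffeomorphism $\varphi\colon\Sigma_A\to\Sigma_B$ preserves the winding numbers of all closed curves modulo $N$.
\end{enumerate}
\end{Thm}

For $N=0$ the last condition says that $\varphi_*\eta_A$ is homotopic to $\eta_B$. So Theorem \ref{Thm:A} contains the classifications of gentle algebras cited above. It does not assert that a given equivalence in (iii) is exact. Compact surfaces without any stop are not surface models of gentle algebras, and we do not consider them.

\subsection{Equivalences and dissections}

The fact that silting objects come from dissections is replaced by the following result. A curve is \emph{peripheral} if it runs along a boundary component with exactly one stop, and \emph{essential} otherwise; see Subsection \ref{sub:chords}.

\begin{Thm}[Theorem \ref{Thm:dissection}]
If $A\ne\Bbbk$, then every equivalence of categories $\per_N(A)\to\per_{N'}(B)$ induces a bijection between the essential curves of $\Sigma_A$ and of $\Sigma_B$. This bijection preserves crossings and takes dissections to dissections.
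\end{Thm}

The plan of setting aside the peripheral curves and recognizing disjointness in the category is due to Opper \cite{O19,O25}. We detect a crossing by a cone with two essential summands, and we do not use arc complexes. Objects are described by the triples of Burban and Drozd \cite{BD04,BD17} together with the linear algebra used in \cite{HKK17}. Morphisms are computed in the universal cover, which recovers the description by intersections of \cite{OPS18}. For Krull--Schmidt categories, Hanihara \cite[Section 5]{H20} showed how to read off shifts and cones from the additive structure. Our categories need not be Krull--Schmidt, and Lemma \ref{Lem:cancel} serves as a substitute.

\subsection{Numerical invariants of periodic categories}

For finite quivers, Theorem \ref{Thm:A} can be expressed through the invariants $\sigma$, $\w{\mathcal A}$ and $\mathcal A$ of \cite{LP20}, recalled in Subsection \ref{sub:numerical}.

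\begin{Cor}\label{Cor:numerical}
Let $A$ and $B$ be graded gentle $\Bbbk$-algebras with finite quivers. Then $\D_N(A)\simeq\D_N(B)$ if and only if their compact surface models have the same genus $g$ and the following hold.
\begin{enumerate}[\rm(a)]
\item There is a bijection of boundary components which preserves the fully stopped components, the numbers of stops on the others, and the winding numbers modulo $N$.
\item If $g=1$, then $\gcd(N,\w{\mathcal A}(\eta_A))=\gcd(N,\w{\mathcal A}(\eta_B))$.
\item If $g>1$, then $\sigma(\eta_A)=\sigma(\eta_B)$. If moreover $4\mid N$, then $\mathcal A(\eta_A)=\mathcal A(\eta_B)$ whenever these are defined.
\end{enumerate}
\end{Cor}

\section*{Conventions}

Throughout, $\Bbbk$ is a field and $N\ge0$ is even. We compose paths from left to right and maps from right to left. An algebra $A=\bigoplus e_iAe_j$ with infinitely many vertices is treated as a small category. Modules are right modules unless stated otherwise. For $N>0$ we have $\D_N(A)=\D(A\otimes\Bbbk[u^{\pm1}])$ with $|u|=N$, so the results of \cite{K94} apply. In particular, the thick subcategory $\per_N(A)$ generated by the $e_iA$ consists of the compact objects. We write
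\[
\Hom^*(X,Y)=\bigoplus_{n\in\Z/N}\Hom(X,Y[n]),\qquad \hom(X,Y)=\dim_\Bbbk\Hom^*(X,Y).
\]
The ideal of $A$ spanned by the non-trivial paths is denoted by $J$.

\section{Graded gentle algebras and non-compact surfaces}

\subsection{The surface model}

\begin{Def}
A \emph{graded gentle algebra} is an algebra $A=\Bbbk Q/I$, where $Q$ is a connected, possibly infinite quiver with an integer degree on each arrow, $I$ is generated by paths of length two, and
\begin{enumerate}[\rm(1)]
\item at most two arrows start, and at most two end, at any vertex;
\item for every arrow $\alpha$, at most one path $\alpha\beta$ of length two lies in $I$ and at most one lies outside $I$, and likewise for the paths $\beta\alpha$.
\end{enumerate}
\end{Def}

These conditions allow us to split each vertex into two vertices $v,\bar v$ so as to obtain a quiver $\widehat Q$ with the following properties. At most one arrow starts and at most one ends at each vertex, and the non-trivial paths of $\widehat Q$ are the non-trivial paths of $Q$ outside $I$. The components of $\widehat Q$ are oriented cycles and finite or infinite oriented lines. Giving $(Q,I)$ is the same as giving $\widehat Q$ and the involution $v\mapsto\bar v$.

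\begin{Def}
A \emph{graded surface} $(\Sigma,\eta)$ is a connected oriented surface with boundary, not necessarily compact, with a line field $\eta$.
\begin{enumerate}[\rm(1)]
\item An \emph{arc system} $T$ is a non-empty locally finite family of disjoint, properly embedded compact intervals, called \emph{arcs}. The pieces obtained by cutting along $T$ are its \emph{regions}, and the copies of arcs on their boundaries are \emph{sides}. A \emph{corner} is a segment of $\partial\Sigma$ between two consecutive endpoints of arcs.
\item A \emph{dissection} is an arc system each of whose regions is a half-plane $\mathbb R\times[0,\infty)$ or an annulus $S^1\times[0,\infty)$.
\item Two graded surfaces are \emph{isomorphic modulo $N$} if some orientation preserving diffeomorphism between them preserves all winding numbers modulo $N$.
\end{enumerate}
\end{Def}

Orient $\partial\Sigma$ with the interior on its left. The endpoints and corners of $T$ form a quiver $\widehat Q(T)$, and the arcs pair its vertices. This defines a quiver with relations and an algebra $A(T)$, whose non-trivial paths are the boundary paths between arcs. Gradings of the arcs give degrees to these paths. We use the following standard facts \cite{HKK17,LP20}.
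\begin{enumerate}[\rm(G1)]
\item Degrees are additive. Changing the gradings of the arcs changes the degrees of the corners by an arbitrary coboundary. The three corners of a triangle have total degree $1$.
\item Homotopy classes of line fields form a torsor under $\h^1(\Sigma;\Z)$. Acting by a class $\xi$ changes the winding numbers by $\xi$ and, up to a fixed sign, changes the class of the degree cochain by the pull-back of $\xi$ to the quiver.
\end{enumerate}
A \emph{surface model} of $A$ is a graded surface with a graded dissection $\Delta$ such that $A(\Delta)$ and $A$ have the same graded quiver with relations.

\begin{Prop}\label{Prop:model}
Every graded gentle algebra has a surface model. A graded surface is isomorphic modulo $N$ to a surface model of $A$ if and only if it has a graded dissection giving the quiver with relations of $A$, with the same degrees modulo $N$.
\end{Prop}

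\begin{proof}
Realize $\widehat Q$ as an oriented one-manifold, adding an open ray beyond the first and the last vertex of a component whenever these exist. Join each $v$ to $\bar v$ by an arc which leaves to the left at both ends. Thicken the arcs, and thicken the one-manifold to its left, without adding the new frontier. The result is a surface with a dissection giving $(Q,I)$. Every dissected surface arises in this way, since each region is an open collar of its boundary. Hence $(Q,I)$ determines $(\Sigma,\Delta)$, and $\Sigma$ deformation retracts onto $\partial\Sigma\cup\Delta\simeq Q$. The assertions now follow from (G1) and (G2).
\end{proof}

\begin{Rem}
If $Q$ is finite, then $\Sigma=S\setminus M$, where $S$ is the compact model of \cite{JSW} and $M$ consists of the stops and the fully stopped boundary components. One recovers $(S,M)$ by compactifying the ends of $\Sigma$.
\end{Rem}

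\subsection{Chords and curves}\label{sub:chords}

Fix a surface model $(\Sigma,\eta,\Delta)$ of $A$. Its fundamental group $\pi$ is free. Let $\w\Sigma$ be the universal cover, $\w\Delta$ the lifted dissection, and $\B$ the set of boundary components of $\w\Sigma$. Since $\partial\w\Sigma\cup\w\Delta$ is simply connected, \emph{the graph with vertices $\B$ and edges $\w\Delta$ is a tree}. The same holds for every dissection of $\Sigma$. The stabilizer of $a\in\B$ is infinite cyclic if $a$ covers a circle, and trivial otherwise. The orientation gives a $\pi$-invariant cyclic order on $\B$, whose intervals we denote by $(a,b)$ and $[a,b)$.

A \emph{chord} $ab$ is a two-element subset of $\B$. It is represented by an arc in $\w\Sigma$, unique up to isotopy, and so it can be graded. The group $\pi$ acts freely on chords, because the square of an element preserving $ab$ fixes the geodesic from $a$ to $b$ in the tree. Two chords \emph{cross} if their four endpoints are distinct and interlaced. The chords at $a$ are linearly ordered by
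\[
ab\prec ac\iff b\in(a,c).
\]
In this situation there is a boundary path along $a$ from $ac$ to $ab$.

A \emph{curve} is a $\pi$-orbit of chords, and two curves, possibly equal, \emph{cross} if some of their lifts do. Note that
\begin{equation}\label{eq:between}
\text{a curve has only finitely many lifts between two given chords at $a$.}
\end{equation}
Indeed, its lifts at $a$ form at most two orbits of the stabilizer of $a$. If the stabilizer is non-trivial, it translates the sequence of arcs of $\w\Delta$ at $a$, and every chord at $a$ lies between two of these arcs.

Suppose that $g\in\pi$ sends $a$ to its immediate successor in $\B$. Then $a$ has trivial stabilizer, and the elements $z_j=g^ja$, $j\in\Z$, are distinct and consecutive. We call such a sequence a \emph{chain}. Distinct chains are disjoint. A chord, and its curve, is \emph{peripheral} if both endpoints lie on one chain, and \emph{essential} otherwise.

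\begin{Lem}\label{Lem:noperipheral}
If $A=\Bbbk[x]/(x^2)$, then $\B$ is a single chain. Otherwise $\Sigma$ has a dissection all of whose arcs are essential.
\end{Lem}

\begin{proof}
For $A=\Bbbk[x]/(x^2)$ the tree is a line translated by $\pi=\Z$, which gives the first claim.

Let $A$ be any other algebra, and let $\ell\in\Delta$ be peripheral. As $\ell$ does not cross itself, it lifts to $z_0z_1$ for some chain. On one side it therefore bounds a half-plane with no other side. Both $z_0$ and $z_1$ carry a second lift of $\ell$. So in the region on the other side, $\ell$ is followed by a corner and a side $\gamma_\ell$. If $\gamma_\ell$ were peripheral, it would be that second lift. Then $\ell$ would be the only arc on its boundary component, and $A=\Bbbk[x]/(x^2)$ by connectedness. Thus $\gamma_\ell$ is essential, and so is the third side $\ell'$ of the triangle spanned by $\ell$ and $\gamma_\ell$.

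The pairs of sides $(\ell,\gamma_\ell)$ are disjoint, so we may add all the arcs $\ell'$ at once. Deleting each $\ell$ then merges a triangle with a half-plane, and gives the required dissection.
\end{proof}

\begin{Lem}\label{Lem:realize}
Let $T$ be a set of curves without crossings or self-crossings, and $\w T$ the set of their lifts. Assume that
\begin{enumerate}[\rm(a)]
\item the graph with vertices $\B$ and edges $\w T$ is connected;
\item at each $a\in\B$, only finitely many chords of $\w T$ lie between any two chords of $\w T$.
\end{enumerate}
Then $T$ is represented by an arc system whose regions are half-planes, annuli $S^1\times[0,\infty)$ or compact discs.
\end{Lem}

\begin{proof}
First, a chord $bc$ crosses only finitely many members of $\w T$. Indeed, join $b$ to $c$ by an edge path in $\w T$. A member crossing $bc$ crosses no edge of this path. So it is one of these edges, or it lies between two consecutive ones at their common endpoint. The same argument applies to $\w\Delta$.

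Keep the members of $T$ which belong to $\Delta$. Any other chord of $\w T$ crosses a finite sequence of arcs of $\w\Delta$, and at each endpoint $a$ it selects a component of $a\setminus\w\Delta$. The chords which pass through a given arc, or end in a given component, are linearly ordered because they do not cross. Their number is finite for an arc. It is also finite for the corner between $ab$ and $ac$, since they all cross $bc$. For the same reason, on a ray they form a finite or infinite sequence directed towards the end of the ray.

Hence we can choose, equivariantly and in these orders, a closed discrete set of crossing points and endpoints. Identify the regions of $\w\Delta$ equivariantly with the closed upper half-plane, so that stabilizers act by translations. Join consecutive points of each chord by semicircles. These are disjoint because the chords do not cross, and locally finite because their endpoints are discrete. After smoothing, they descend to an arc system representing $T$.

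Let $R$ be a region of the lifted system. Every arc separates $\w\Sigma$. Collapsing onto each side of $R$ everything beyond it gives a retraction $\w\Sigma\to R$ which maps $\partial\w\Sigma\cup\w T$ onto $\partial R$. So $R$ is simply connected, and $\partial R$ is connected by (a). Thus $R$ is a compact disc or a half-plane. Its stabilizer is torsion-free and acts freely and properly on $\partial R$. It is therefore trivial, or else $R$ is a half-plane, the stabilizer is infinite cyclic, and the quotient is $S^1\times[0,\infty)$.
\end{proof}

\section{String objects and the universal cover}

\subsection{The universal cover}

Let $\w A=A(\w\Delta)$, whose quiver is the universal cover of $Q$. For $a\in\B$, let $L_a$ be the graded left $\w A$-module, unique up to shift, which is one-dimensional at each arc ending on $a$ and zero elsewhere, with the corners on $a$ acting bijectively. Put $\Phi_a=\h^*(-\Lot_{\w A}L_a)$.

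\begin{Prop}\label{Prop:disc}
There are objects $\w X_\gamma\in\per(\w A)$, indexed by graded chords compatibly with shifts and with $\pi$, such that $\w X_\gamma=e_\gamma\w A$ for $\gamma\in\w\Delta$ and the following hold.
\begin{enumerate}[\rm(a)]
\item $\hom(\w X_{ab},\w X_{cd})$ is $1$ if exactly one of $c,d$ lies in $[a,b)$, and $0$ otherwise. That is, it is $1$ exactly when the chords coincide, cross, or satisfy $ab\prec cd$ at a common endpoint.
\item For $ab\prec ac$, call a non-zero element of $\Hom^*(\w X_{ab},\w X_{ac})$ an \emph{angle} at $a$. It has the degree of the boundary path from $ac$ to $ab$, and its cone is a shift of $\w X_{bc}$. A composite of angles at $a$ is non-zero.
\item If $a,b,c,d$ are in cyclic order, the cone of a non-zero morphism $\w X_{ac}\to\w X_{bd}[n]$ is the sum of a shift of $\w X_{ab}$ and a shift of $\w X_{cd}$.
\item $\Phi_a(\w X_\gamma)$ is one-dimensional if $a\in\gamma$ and zero otherwise. The functor $\Phi_a$ inverts the angles at $a$.
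\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Step 1: a model of type $\mathbb A$.} Cut the cyclic order to get a linear order on $\B$ with a least element $z$. Let $\Lambda$ be the $\Bbbk$-linear category of the ordered set $\B\setminus\{z\}$, let $R_a$ be its representable modules, and put $R_z=0$. For $a<b$ put $E_{ab}=R_b/R_a$. The resolution $R_a\to R_b$ shows that $\Hom(E_{ab},E_{cd})=\Bbbk$ for $a\le c<b\le d$, that $\Ext^1(E_{ab},E_{cd})=\Bbbk$ for $c<a\le d<b$, and that all other groups vanish. So the $E_\gamma$ satisfy (a). The cones in (b) and (c) come from the exact sequences, with increasing indices,
\begin{gather*}
0\to E_{ab}\to E_{ac}\to E_{bc}\to0,\qquad 0\to E_{ac}\to E_{ad}\oplus E_{bc}\to E_{bd}\to0,\\
0\to E_{ab}\to E_{ac}\to E_{bd}\to E_{cd}\to0.
\end{gather*}
If the composite of the angles $ab\prec ac\prec ad$ vanished, the second would factor through a shift of $E_{bc}$. This is impossible since $\hom(E_{bc},E_{ad})=0$.

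\emph{Step 2: arc systems.} Consider an arc system in $\w\Sigma$ whose arcs represent distinct chords, and choose an angle for each corner. Products along a boundary component are non-zero, and by (a) they span the morphisms between distinct members. A product of two angles at different ends, from $ab$ through $bc$ to $cd$, vanishes by (a): either $ab$ and $cd$ are disjoint, or $d=a$ and $ac\prec ab$. So, apart from degrees, the endomorphism algebra is the algebra of the arc system.

Apply this to $\w\Delta$. Its quiver is a tree, so we can shift the $E_\gamma$ to place all arrows in degree $0$. They generate $\per(\Lambda)$ by (b), since $\w\Delta$ connects $\B$. By \cite[Section 9]{K94} there is a triangle equivalence $\D(\w A)\simeq\D(\Lambda)$ sending each $e_\gamma\w A$ to a shift of $E_\gamma$.

\emph{Step 3: twisted complexes.} Let $\gamma_1,\dots,\gamma_r$ be the geodesic from $a$ to $b$ in the tree $\w\Delta$. Consecutive edges are joined by a unique boundary path. These paths define a differential on a sum of shifts of the $e_{\gamma_j}\w A$. Let $\w X_{ab}$ be this twisted complex, so far defined up to shift. It is the string complex of \cite{BM03}. The first claim of (d) is immediate.

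For $r>1$ write $\gamma_r=cb$. Then $\w X_{ab}$ is the cone of a morphism between shifts of $\w X_{ac}$ and $\w X_{cb}$, which is non-zero because $\Phi_c(\w X_{ab})=0$. By induction, $\w X_{ab}$ corresponds to a shift of $E_{ab}$. The second claim of (d) follows, as $\Phi_a$ kills the cone of an angle at $a$.

\emph{Step 4: degrees.} For each chord choose a grading and a shift of its object, using the given ones on $\w\Delta$. Consider the $2$-complex with a vertex for each chord, an edge for each pair with a common endpoint, and a face for each triple $ab,ac,ad$ and each triple $ab,bc,ca$. It is simply connected. Indeed, each finite subset of $\B$ spans in it the $2$-skeleton of the convex polytope with vertices $\mathbf e_a+\mathbf e_b$.

By (G1) and Step 1, the degree of an angle minus the degree of its boundary path is a cocycle. So it is the coboundary of a function, which is constant on the connected subgraph $\w\Delta$. Thus there is a unique way of shifting the objects outside $\w\Delta$ so that all degrees agree. Uniqueness gives compatibility with $\pi$.
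\end{proof}

\subsection{String objects}

Pushing $\w X_\gamma$ down to $A$ and reducing degrees modulo $N$ gives an object $X_\gamma\in\per_N(A)$, which we call a \emph{string}. Up to shift it depends only on the curve of $\gamma$. Paths lift uniquely, so the Hom complexes decompose over $\pi$, and
\begin{equation}\label{eq:cover}
\Hom^*(X_\gamma,X_\delta)=\bigoplus_{g\in\pi}\Hom^*(\w X_\gamma,\w X_{g\delta}).
\end{equation}
This decomposition is compatible with composition. We speak of the \emph{components} of a morphism. Step 2 above and Proposition \ref{Prop:disc}(b) give the following.

\begin{Cor}\label{Cor:end}
If the arcs of a graded arc system $T$ represent distinct curves, then $\bigoplus_{\gamma,\delta\in T}\Hom^*(X_\gamma,X_\delta)\cong A(T)$ as $\Z/N$-graded algebras, compatibly with the vertex idempotents.
\end{Cor}

The next result extends the independence of the arc system proved in \cite{HKK17}.

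\begin{Prop}\label{Prop:independence}
For every graded dissection $T$ of $(\Sigma,\eta)$ there is a $\Bbbk$-linear triangle equivalence $\D_N(A(T))\simeq\D_N(A)$ sending $e_\gamma A(T)$ to $X_\gamma$.
\end{Prop}

\begin{proof}
The lifts of $T$ connect $\B$, so the $X_\gamma$ with $\gamma\in T$ generate $\per_N(A)$ by Proposition \ref{Prop:disc}(b). By \cite{K94} and Corollary \ref{Cor:end}, it suffices to show that their $\Z$-graded dg endomorphism category $\mathcal E$ is formal.

The quiver of $\w T$ is a tree. Hence there is a function $m\colon\w T\to\Z$ such that $\Hom^*(\w X_\gamma,\w X_\delta)$ is concentrated in degree $m(\delta)-m(\gamma)$, and these differences are $\pi$-invariant. Give a cochain of degree $n$ from $\w X_\gamma$ to $\w X_\delta$ the new degree $n-m(\delta)+m(\gamma)$. This is a second grading of $\mathcal E$, for which the differential has degree $1$ and the cohomology lies in degree $0$. Truncation with respect to it gives quasi-isomorphisms $\mathcal E\leftarrow\tau_{\le0}\mathcal E\to\h^*(\mathcal E)$ preserving the original grading.
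\end{proof}

\section{Recognizing essential strings in $\per_N(A)$}

In this section, graded means $\Z/N$-graded.

\subsection{The number of ends of an object}

Put $H=\Bbbk\widehat Q$. We embed $A$ in $H$ by $e_i\mapsto e_v+e_{\bar v}$, so that $J$ is an ideal of both algebras. A reduced walk in $\widehat Q$ is a path or the inverse of a path. Let $K^\circ\supset H$ be the algebra with the reduced walks as a basis. Let $K\supset K^\circ$ be obtained by allowing infinite sums of inverse paths of a fixed degree between two fixed vertices.

Each $e_vKe_v$ is $\Bbbk$ or a graded field of Laurent series. So every graded $K$-module is a sum of shifts of the simple graded modules $e_vK$. For $X\in\per_N(A)$ put
\[
\Phi(X)=\h^*(X\Lot_AK),\qquad \rho(X)=\operatorname{length}_K\Phi(X).
\]
We call $X$ \emph{closed} if $\rho(X)=0$. For $f\colon X\to Y$ we have
\begin{equation}\label{eq:rho}
\rho(\cone f)=\rho(X)+\rho(Y)-2\operatorname{length}_K\operatorname{im}\Phi(f).
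\end{equation}

\begin{Lem}\label{Lem:Phi}
A string has $\rho=2$. A morphism $f$ between strings satisfies $\Phi(f)=0$ if and only if all its non-zero components are morphisms between crossing chords.
\end{Lem}

\begin{proof}
By Step 3 above, $X_\gamma\otimes_AH$ is a sum of cones of paths and of two shifted modules $e_vH$, one for each endpoint. The cones become contractible over $K^\circ$. Thus $\rho(X_\gamma)=2$, and $\Phi(f)$ is given by a $2\times2$ matrix over $K^\circ$. It vanishes if and only if $\h^*(f\otimes K^\circ e_v)=0$ for all $v$.

Now $K^\circ e_v$ is the push-down of $L_a$, where $a$ covers the boundary component containing $v$. So $\h^*(X_\gamma\otimes K^\circ e_v)=\bigoplus_g\Phi_a(\w X_{g\gamma})$, and the matrix entries of the induced map are the images under $\Phi_a$ of the translates of the components of $f$. Apply Proposition \ref{Prop:disc}(a) and (d).
\end{proof}

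The next proposition is proved in Appendix \ref{App}.

\begin{Prop}\label{Prop:objects}
Let $X,Y\in\per_N(A)$.
\begin{enumerate}[\rm(a)]
\item $X$ is the direct sum of finitely many strings and a closed object.
\item If $X\cong X\oplus Y$, then $Y=0$.
\item If $X$ is closed, or is a string with no endpoint on a circle, then $\hom(Y,X)<\infty$.
\item If $X$ is closed, then $\hom(X,Y)=\hom(Y,X)$.
\end{enumerate}
\end{Prop}

In the category of finite sums of strings, let $\R$ be spanned by the components in \eqref{eq:cover} between distinct chords. The $\w X_\gamma$ are indecomposable and pairwise non-isomorphic, so $\R$ is an ideal. The quotient by $\R$ is semisimple, and its simple objects are the strings, with endomorphism ring $\Bbbk$. In particular a string determines its curve, and $X_\gamma[n]\cong X_\gamma$ if and only if $N\mid n$.

\begin{Lem}\label{Lem:cancel}
Let $Y$ be a finite sum of strings. If some composite $Y\to Z\to Y$ is congruent to the identity modulo $\R$, then $Y$ is isomorphic to a direct summand of $Z$. Moreover, strings are indecomposable.
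\end{Lem}

\begin{proof}
Write $Z=Z_s\oplus Z_c$ as in Proposition \ref{Prop:objects}(a). A morphism factoring through $Z_c$ is killed by $\Phi$, so it lies in $\R$ by Lemma \ref{Lem:Phi}. Hence $Y$ is a summand of $Z_s$ modulo $\R$, and each string occurs in $Z_s$ at least as often as in $Y$.

Suppose $X_\gamma=Z\oplus Z'$. Since $\rho$ takes even values, we may assume that $Z'$ is closed. Then $X_\gamma$ is isomorphic to a summand of $Z$ by the first part, and $Z'=0$ by Proposition \ref{Prop:objects}(b).
\end{proof}

Closed objects have finite-dimensional endomorphism algebras. Therefore every object is a finite sum of strings and of closed objects with local endomorphism algebras.

\subsection{Balanced objects}

An indecomposable object $X$ is \emph{balanced} if, for every $Y$, the $\End(X)$-modules $\bigoplus_{n\in\Z/N}\Hom(X,Y[n])$ and $\bigoplus_{n\in\Z/N}\Hom(Y[n],X)$ have the same finite length. If $\End(X)$ is finite-dimensional, hence local, this means that $\hom(X,Y)=\hom(Y,X)<\infty$.

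\begin{Prop}\label{Prop:balanced}
Let $A\ne\Bbbk$. The indecomposable objects which are not balanced are exactly the strings of essential curves.
\end{Prop}

\begin{proof}
Closed indecomposable objects are balanced by Proposition \ref{Prop:objects}. Let $X=X_{ab}$.

Suppose first that $a$ covers a circle, so that $ab$ is essential. There is an angle at $a$ from $ab$ to one of its translates. It gives an element $u$ of $E=\Hom^*(X,X)$ all of whose powers are non-zero. If $X$ were balanced, the chain of submodules $u^mE$ would stabilize, so $u^m=u^{m+1}v$ for some $m$ and $v$. Replacing $v$ by a component, we may assume that $uv$ lies in the component $\Bbbk\cdot\mathrm{id}$ of $1\in\pi$. But $uv\in\R$, so $uv=0$, a contradiction.

Now assume that $a$ and $b$ have trivial stabilizers. Then $\hom(Y,X)<\infty$ for all $Y$. In particular, only finitely many translates of $ab$ cross $ab$. By Proposition \ref{Prop:objects} it suffices to test the condition on strings $Y$. Let $o(x,c,y)$ be $1$, $-1$ or $0$ according as $c\in(x,y)$, $y\in(x,c)$ or $y=c$. Let $\psi(x,y)$ be the sum of $o(x,c,y)$ over the translates $xc$ of $ab$ which end at $x$; there are at most two. By Proposition \ref{Prop:disc}(a) and \eqref{eq:cover},
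\[
\hom(X,X_{xy})-\hom(X_{xy},X)=\psi(x,y)+\psi(y,x).
\]
So $X$ is balanced if and only if $\psi$ is antisymmetric.

\emph{Case 1: $b\notin\pi a$.} Here $ab$ is essential, and distinct translates have no common endpoint. Suppose that $\psi$ is antisymmetric. For distinct translates $xx'$ and $yy'$ we get
\[
o(x,x',y)=-o(y,y',x)=o(y',y,x)=-o(x,x',y'),
\]
so they cross. Hence $\pi$ is finite, and thus trivial. As $A\ne\Bbbk$, there is a third element $y\in\B$. Then $\psi(a,y)=\pm1$ and $\psi(y,a)=0$, a contradiction.

\emph{Case 2: $b=ga$.} For $x=g'a$ put $x^\pm=g'g^{\pm1}a$. The translates ending at $x$ are $xx^+$ and $xx^-$. After exchanging $a$ and $b$ if necessary, $x^-,x,x^+$ are in cyclic order for all $x\in\pi a$. Then
\[
\psi(x,y)=-2\iff y\in(x,x^+),\qquad \psi(x,y)=2\iff y\in(x^-,x),
\]
and $\psi(x,y)=0$ for $y\in(x^+,x^-)$.

Suppose that $\psi$ is antisymmetric, and let $y\in(a,b)$. Then $\psi(y,a)=2$ and $\psi(y,b)=-2$. Hence $y\in\pi a$, $a\in(y^-,y)$ and $b\in(y,y^+)$, so $yy^+$ crosses $ab$. Therefore $(a,b)$ is a finite subset of $\pi a$. It follows that $a$ has an immediate successor in its own orbit, and that $b$ lies on the resulting chain. Thus $ab$ is peripheral.

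Conversely, let $ab=z_0z_r$ on a chain. Then $\psi(x,y)=0$ unless $x$ and $y$ lie on the same translate of this chain. For $x=z_k$ and $y=z_l$, the order reversing map $z_j\mapsto z_{k+l-j}$ shows that $\psi(x,y)=-\psi(y,x)$.
\end{proof}

\section{The behavior of equivalences in surface models}

Let $B$ be a graded gentle algebra over a field $\Bbbk'$, and let $F\colon\per_N(A)\to\per_{N'}(B)$ be an equivalence of categories. It is automatically additive. The aim of this section is the following result.

\begin{Thm}\label{Thm:dissection}
Assume $A\ne\Bbbk$. Then $B\ne\Bbbk'$, $N=N'$, and the following hold.
\begin{enumerate}[\rm(1)]
\item $F(X[1])\cong(FX)[1]$ for every $X$, and $F$ and $F^{-1}$ preserve thick subcategories.
\item $F$ induces a bijection of essential curves, and two of them cross if and only if their images do.
\item If all arcs of a dissection of $\Sigma_A$ are essential, then their images are represented by a dissection of $\Sigma_B$.
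\end{enumerate}
\end{Thm}

An angle is a non-zero, non-invertible morphism between indecomposable objects. Such morphisms therefore exist if and only if $A\ne\Bbbk$. This shows $B\ne\Bbbk'$.

\subsection{Shifts and cones}

\begin{Lem}\label{Lem:compare}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X[1]$ be a triangle in $\per_N(A)$. There are morphisms $s,t$ such that $\mathrm{id}_Z+sh$ factors through $F^{-1}(\cone Ff)$ and $\mathrm{id}_{X[1]}+hs+t\,f[1]$ factors through $F^{-1}((FX)[1])$.
\end{Lem}

\begin{proof}
Prolong the given triangle to the right. Do the same for a triangle on $Ff$, and apply $F^{-1}$. Both sequences begin with $f$, and in both each further map is a weak cokernel of the preceding one. So there are chain maps in both directions which are the identity on $X$ and $Y$. Let $u$ and $v$ be the components of their composite on $Z$ and $X[1]$. From $(u-\mathrm{id})g=0$ we get $u=\mathrm{id}+sh$. Then $vh=hu$ gives $(v-\mathrm{id}-hs)h=0$, so $v-\mathrm{id}-hs$ factors through $f[1]$.
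\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:dissection}(1)]
For the first claim we may assume that $X$ is indecomposable. Then so is $W=F^{-1}((FX)[1])$, and it suffices to show that $X[1]$ is isomorphic to a summand of $W$.

If $X$ is a string, apply Lemma \ref{Lem:compare} to a triangle of three angles, which exists since $\#\B\ge3$. Then $h,f[1]\in\R$, and Lemma \ref{Lem:cancel} applies. If $X$ is closed, Proposition \ref{Prop:objects}(d) gives a non-zero morphism $f\colon X\to e_iA[n]$. It is not a split monomorphism, as $e_iA$ is indecomposable and not closed. Also $h$ is not a split epimorphism, as $f\neq0$. So $\mathrm{id}+hs+t\,f[1]$ is a unit of the local ring $\End(X[1])$.

It follows that $N=N'$, since $N\Z$ is the group of shifts fixing all isomorphism classes. Finally, in Lemma \ref{Lem:compare} the object $Z$ is a summand of $F^{-1}(\cone Ff)\oplus X[1]$. So the preimage of a thick subcategory is closed under cones, and hence is thick. The same applies to $F^{-1}$.
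\end{proof}

\subsection{Crossings}

\begin{proof}[Proof of Theorem \ref{Thm:dissection}(2)]
By (1), $F$ preserves balanced objects. Proposition \ref{Prop:balanced} gives the bijection.

Let $ac$ and $bd$ be essential chords with $a,b,c,d$ in cyclic order. No two adjacent sides of this quadrilateral are peripheral, since otherwise a diagonal would have both endpoints on one chain. So some pair of opposite sides is essential. After rotating the labels, this pair is $ab,cd$. Proposition \ref{Prop:disc}(c) gives a triangle
\[
X_{ac}\xrightarrow{f}X_{bd}[n]\to Z\xrightarrow{h}X_{ac}[1]
\]
in which $f\ne0$, $h\in\R$, and $Z$ is a sum of two essential strings. By Lemmas \ref{Lem:compare} and \ref{Lem:cancel}, $FZ$ is isomorphic to a summand of $\cone Ff$. Hence $\rho(\cone Ff)\ge4$, and $\Phi(Ff)=0$ by \eqref{eq:rho}. Since $Ff\ne0$, Lemma \ref{Lem:Phi} shows that the image curves cross. The converse follows by symmetry.
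\end{proof}

\subsection{Dissections}

\begin{proof}[Proof of Theorem \ref{Thm:dissection}(3)]
By Proposition \ref{Prop:independence} we may assume that the dissection is the one defining $A$. Let $T$ be the set of curves of the objects $F(e_iA)$. It has no crossings or self-crossings by (2). By (1), its strings generate $\per_N(B)$. None of them is generated by the others, because $\Hom^*(-,S_i)$, for the simple module $S_i$, kills every $e_jA$ except $e_iA$. We check the hypotheses of Lemma \ref{Lem:realize} on $\Sigma_B$ and then exclude compact regions.

\emph{Step 1: hypothesis (b).} Suppose that infinitely many chords of $\w T$ lie between two chords $ab\prec ac$ of $\w T$. By \eqref{eq:between} they belong to infinitely many curves. So the angle from $ab$ to $ac$ has factorizations with arbitrarily many factors between strings of different curves of $T$. Under $F^{-1}$ it becomes a non-zero element of $\bigcap_mJ^m=0$, a contradiction.

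\emph{Step 2: hypothesis (a).} Let $ab$ be a chord. Restriction along $\w B\to B$ is exact and sends $X_\gamma$ to $\bigoplus_g\w X_{g\gamma}\in\D_N(\w B)$. Hence $\w X_{ab}$ lies in the localizing subcategory generated by the objects of $\w T$. Being compact, it lies in the thick subcategory generated by the objects of a finite subset $G\subset\w T$ \cite{N92}.

Regard $G$ as a graph on the finite set $\B'$ formed by $a$, $b$ and the endpoints of $G$. Suppose that $b$ is not in the component $C$ of $a$. Let $[x,y)$ be the maximal interval of $\B'$ which contains $b$ and misses $C$. No edge of $G$ has exactly one endpoint in $[x,y)$, since such an edge would cross an edge of $C$. By Proposition \ref{Prop:disc}(a), the functor $\Hom^*(\w X_{xy},-)$ kills the objects of $G$ but not $\w X_{ab}$. This contradiction shows that $\w T$ connects $a$ to $b$.

\emph{Step 3.} Represent $T$ by an arc system as in Lemma \ref{Lem:realize}, and suppose that a region is a compact disc. Since $\Sigma_B$ is connected and not compact, some arc $\gamma$ occurs exactly once among its sides. The endpoints of a lift of $\gamma$ are then joined by a path of lifts of the other arcs. By Proposition \ref{Prop:disc}(b), $X_\gamma$ is generated by the other strings of $T$, a contradiction.
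\end{proof}

\section{A complete derived invariant}

We now prove the main result.

\begin{Thm}\label{Thm:main}
For any graded gentle algebras $A$ over $\Bbbk$ and $B$ over $\Bbbk'$, and any even $N,N'\ge0$, conditions {\rm(i)--(iv)} of Theorem \ref{Thm:A} are equivalent.
\end{Thm}

The main implication is (iii)$\Rightarrow$(iv). We distinguish two cases, according to whether Theorem \ref{Thm:dissection}(3) applies. In both, $F$ denotes an equivalence as in (iii).

\subsection{Two small algebras}

\begin{Prop}\label{Prop:small}
The implication {\rm(iii)$\Rightarrow$(iv)} holds if $A=\Bbbk$ or $A=\Bbbk[x]/(x^2)$.
\end{Prop}

\begin{proof}
If $A=\Bbbk$, then $B=\Bbbk'$. The field is the endomorphism ring of an indecomposable object, and $\#(\Z/N)$ is the number of isomorphism classes of such objects.

If $A=\Bbbk[x]/(x^2)$, there are no essential curves. So $N=N'$ and $B=\Bbbk'[y]/(y^2)$ by Theorem \ref{Thm:dissection} and Lemma \ref{Lem:noperipheral}. Here $K$ is free as a left $A$-module, so closed objects are zero. The indecomposable objects are thus the shifts of the strings $X_{z_0z_r}$, $r\ge1$. Their endomorphism rings have residue field $\Bbbk$, and $\hom(X_{z_0z_r},X_{z_0z_r})=2r$. The same holds for $B$. Comparing lengths shows that $F(A)$ is a shift of $B$. Hence $\Bbbk\cong\Bbbk'$ and $|x|\equiv|y|$ modulo $N$. Apply Proposition \ref{Prop:model}.
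\end{proof}

\subsection{The general case}

We know that $F$ commutes with the shift only on objects, so it need not induce an isomorphism of graded endomorphism algebras. The next lemma deals with this. Let $\C(A)$ be the full subcategory of $\per_N(A)$ on the objects $e_iA[n]$, $n\in\Z/N$.

\begin{Lem}\label{Lem:quiver}
Let $A$ and $A'$ be graded gentle algebras over $\Bbbk$ and $\Bbbk'$ with the same vertex set. Suppose that an additive isomorphism $\C(A)\to\C(A')$ sends each $e_iA[n]$ to $e_iA'[n]$. Then $\Bbbk\cong\Bbbk'$, and one of the following holds.
\begin{enumerate}[\rm(a)]
\item The quivers with relations are isomorphic, with the same degrees modulo $N$.
\item One of $\widehat Q$, $\widehat Q'$ is a single cycle. The other consists of two cycles, each passing once over every vertex.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose $A=\Bbbk[x]$ with $N\mid|x|$. Then $A'$ has one vertex, is concentrated in degree $0$ modulo $N$, and is a domain but not a field. So $A'=\Bbbk'[y]$ and (a) holds. The fields are recovered from the units. We may now exclude this case for both algebras.

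View $J$ as an ideal of $\C(A)$. It contains all morphisms between distinct objects. It also contains every endomorphism which is a left or right zero divisor in $\C(A)$, as one sees by considering shortest paths. These morphisms generate $J$, since by connectedness every loop is a zero divisor unless $A=\Bbbk[x]$. So the isomorphism preserves $J$, and $\Bbbk=\End(e_iA)/J\cong\Bbbk'$.

The \emph{label} of a path is its sequence $(i_0,d_1,i_1,\dots,d_m,i_m)$ of vertices and of degrees of arrows modulo $N$. For $m\geq1$, the number of non-zero paths with this label is the length, over $\End(e_{i_0}A)$, of the image of
\[
(e_{i_0}Je_{i_1})_{d_1}\cdots(e_{i_{m-1}}Je_{i_m})_{d_m}\quad\text{in }J^m/J^{m+1},
\]
where subscripts denote degrees. These numbers are therefore the same for $A$ and $A'$.

The \emph{itinerary} of a vertex $v$ of $\widehat Q$ is the label of the maximal, possibly infinite, path through $v$, with the position of $v$ marked. The numbers above tell how many of the two itineraries over a vertex $i$ contain a given finite marked word. Subtracting the numbers for its extensions tells how many of them stop there, on either side. Hence the unordered pair of itineraries over $i$ is the same for $A$ and $A'$.

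If the two itineraries differ at every vertex, matching them gives an isomorphism as in (a). If they agree at one vertex, then they agree at its neighbors, and so everywhere. In that case $\widehat Q$ and $\widehat Q'$ are double covers of the same labeled line or cycle. A line has one double cover and a cycle has two, so (a) or (b) holds.
\end{proof}

Case (b) does occur, for $\Bbbk\langle x,y\rangle/(x^2,y^2)$ and $\Bbbk\langle x,y\rangle/(xy,yx)$ with $|x|=|y|=1$ and $N=0$. We rule it out by using one more object.

\begin{Prop}\label{Prop:general}
The implication {\rm(iii)$\Rightarrow$(iv)} holds if $A$ is neither $\Bbbk$ nor $\Bbbk[x]/(x^2)$.
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:noperipheral}, $\Sigma_A$ has a graded dissection $\Delta$ with essential arcs. By Theorem \ref{Thm:dissection}, $N=N'$ and $T=F(\Delta)$ is a dissection of $\Sigma_B$. Grade it so that $F(X_\gamma)\cong X_{F\gamma}$. By Corollary \ref{Cor:end} and Theorem \ref{Thm:dissection}(1), Lemma \ref{Lem:quiver} applies to $A(\Delta)$ and $A(T)$. In case (a) we conclude by Proposition \ref{Prop:model}.

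Suppose that (b) holds. By symmetry we may assume that $\partial\Sigma_B$ is one circle, that $\partial\Sigma_A$ consists of two circles, and that each of the $m$ arcs of $\Delta$ joins these two. The corners of a region of $\Delta$ alternate between the circles, so the region has at least two sides. Let $\gamma$ be an arc forming a triangle with two consecutive sides. It is essential, since there are no chains, and both its ends lie on one circle. So $\widehat Q(\Delta\cup\{\gamma\})$ consists of cycles of lengths $m$ and $m+2$.

By Theorem \ref{Thm:dissection}(2), \eqref{eq:between} and Lemma \ref{Lem:realize}, the set $T\cup\{F\gamma\}$ is represented by an arc system. Apply Lemma \ref{Lem:quiver} to the two enlarged systems. Case (b) is impossible, as the two cycles have different lengths. Case (a) is impossible, as $\partial\Sigma_B$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
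The implication (i)$\Rightarrow$(ii) is trivial. An equivalence of categories preserves compact objects, so (ii)$\Rightarrow$(iii). Propositions \ref{Prop:small} and \ref{Prop:general} give (iii)$\Rightarrow$(iv). Assume (iv) and identify the two fields. By Proposition \ref{Prop:model}, $\Sigma_A$ has a graded dissection $T$ with $A(T)\cong B$ as $\Z/N$-graded algebras. Then (i) follows from Proposition \ref{Prop:independence}.
\end{proof}

\subsection{Numerical invariants for finite quivers}\label{sub:numerical}

Let $S$ be a compact oriented surface of genus $g$ with non-empty boundary, and $\eta$ a line field on it. Let $c_j$ be the winding numbers of the boundary components. Let $a_i,b_i$, $1\le i\le g$, be those of a standard symplectic system of simple closed curves. Any integers with $\sum(c_j+2)=4-4g$ occur in this way.

Put $\sigma(\eta)=0$ if all these numbers are even, and $\sigma(\eta)=1$ otherwise. For $g=1$, let $\w{\mathcal A}(\eta)$ be the greatest common divisor of $a_1$, $b_1$ and all $c_j+2$. If $\sigma(\eta)=0$ and all $c_j\equiv2$ modulo $4$, the Arf invariant is
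\[
\mathcal A(\eta)=\sum_{i=1}^g\Bigl(\frac{a_i}2+1\Bigr)\Bigl(\frac{b_i}2+1\Bigr)\in\Z/2.
\]
These invariants do not depend on the choice of curves. By \cite[Theorem 1.8]{LP20}, two line fields with the same $c_j$ are homotopic, up to a diffeomorphism fixing $\partial S$, exactly in the following cases: $g=0$; or $g=1$ and the invariants $\w{\mathcal A}$ agree; or $g>1$, the invariants $\sigma$ agree, and the Arf invariants agree when defined.

\begin{proof}[Proof of Corollary \ref{Cor:numerical}]
The listed invariants of a line field depend only on its winding numbers modulo $N$. So the conditions are necessary by Theorem \ref{Thm:main}. For $N=0$ they are sufficient by Theorem \ref{Thm:main} and the result just recalled.

Let $N>0$. We may change the winding numbers by multiples of $N$, keeping $\sum c_j$ fixed. Thus we can make the $c_j$ of the two line fields equal. If $g=1$, we can arrange for both that $a_1\ne0$, and then, by the Chinese remainder theorem, that $\gcd(a_1,b_1)$ divides $N$. The invariants $\w{\mathcal A}$ then agree by (b). If $g>1$, $N\equiv2$ modulo $4$ and the Arf invariants are defined, we can make all $a_i\equiv2$ modulo $4$, so that both vanish. In every case we are reduced to the conditions for $N=0$.
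\end{proof}

\appendix

\section{Decomposition of objects and duality for closed objects}\label{App}

We prove Proposition \ref{Prop:objects}, using the method of \cite{BD04,BD17}. As before, graded means $\Z/N$-graded.

For $E\in\per_N(H)$ put $V_v(E)=\h^*(E\Lot_H\Bbbk_v)$, where $\Bbbk_v$ is the simple left module at $v$. A \emph{pair} $(E,\theta)$ consists of such an $E$ and graded isomorphisms $\theta_v\colon V_v(E)\to V_{\bar v}(E)$ with $\theta_{\bar v}=\theta_v^{-1}$. Morphisms of pairs are the morphisms in $\per_N(H)$ commuting with $\theta$. An object $X\in\per_N(A)$ gives a pair with $E=X_H:=X\Lot_AH$, since $V_v(X_H)=\h^*(X\Lot_A\Bbbk_i)$ for both vertices $v$ over $i$.

\begin{Lem}\label{Lem:pairs}
The functor from $\per_N(A)$ to pairs is full and reflects isomorphisms.
\end{Lem}

\begin{proof}
The exact sequence of bimodules $0\to A\to H\oplus A/J\to H/J\to0$ gives a triangle
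\begin{equation}\label{eq:MV}
Y\to Y_H\oplus(Y\Lot_AA/J)\to Y\Lot_AH/J\to Y[1].
\end{equation}
The algebras $A/J$ and $H/J$ are semisimple. So a morphism of pairs amounts to morphisms $X_H\to Y_H$ and $X\Lot_AA/J\to Y\Lot_AA/J$ which agree over $H/J$. Applying $\Hom(X,-)$ to \eqref{eq:MV} and using adjunction shows that it comes from a morphism $X\to Y$. If $Y_H=0$, the second and third terms of \eqref{eq:MV} vanish, so $Y=0$. Applying this to a cone proves the second claim.
\end{proof}

Call \emph{elementary} the shifts of the modules $e_vH$, and the shifts of the cones of the maps $e_{v'}H[-|p|]\to e_vH$ given by non-trivial paths $p$. The former have one \emph{free} term. The latter have a \emph{source} term and a \emph{target} term.

Graded $H$-modules are representations of a disjoint union of oriented lines and cycles. They form a hereditary category, so a perfect dg module is quasi-isomorphic to its cohomology, which is finitely presented. By the classical description of these representations, every $E\in\per_N(H)$ is a finite sum of elementary objects and of a module $E_0$. Here $E_0$ is finite-dimensional, has zero differential, and is supported on cycles whose arrows act bijectively. We have $V_v(E_0)=0$. Also $E_0\Lot_HK=0$, since on each cycle $E_0$ is killed by a non-zero homogeneous central element, which is invertible in $K$. Hence $\rho(X)$ is the number of free terms of $X_H$.

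We use the following form of the classification of strings and bands \cite{NR73,CB89}; see \cite[Section 4]{HKK17}, where such data are called representations of nets.

\begin{Thm}\label{Thm:nets}
Consider finitely many finite-dimensional vector spaces, each with two finite filtrations. Suppose that some of the successive subquotients are grouped into disjoint pairs of distinct subquotients, with an isomorphism given for each pair. Then the spaces have direct sum decompositions such that every step of every filtration is a sum of summands, and every given isomorphism maps the image of each summand onto the image of a summand.
\end{Thm}

\begin{Lem}\label{Lem:normal}
Every pair is isomorphic to a pair with $E=E_0\oplus\bigoplus_jE_j\otimes U_j$, where the $E_j$ are elementary and the $U_j$ are vector spaces, such that $\theta$ maps the copy of $U_j$ belonging to any term of $E_j$ onto the copy of some $U_l$ belonging to a term of $E_l$.
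\end{Lem}

\begin{proof}
Fix a decomposition of $E$ as above. The degree $n$ part $V_v^n$ of $V_v(E)$ has a basis indexed by the terms isomorphic to $e_vH[-n]$. Give weight $0$ to a free term, and weights $-1/l$ and $1/l$ to the source and the target of a path of length $l$. The span of the terms of a given weight in $V_v^n$ is the multiplicity space of one elementary object.

Let $x,y$ be terms in $V_v^n$, with $x$ of smaller weight. There is a chain map from the summand of $x$ to the summand of $y$ whose component $x\to y$ is the identity and whose other components lie in $J$. Indeed, if both terms are sources or both are targets, the longer path factors through the shorter one. Otherwise $x$ is a quotient complex and $y$ is a subcomplex. As an endomorphism of $E$, this map has square zero. So all the corresponding elementary matrices are induced by automorphisms of $E$.

Filter $V_v^n$ by the spans of the terms of weight at least $w$. Identify $V_v^n$ with $V_{\bar v}^n$ by $\theta$, and pair the two subquotients given by the source and the target of each elementary cone. Apply Theorem \ref{Thm:nets}. The resulting splitting of each filtration differs from the old one by a product of the above elementary matrices. After changing $\theta$ by an automorphism of $E$, the summands therefore lie in the old weight spaces. They decompose the multiplicity spaces as required.
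\end{proof}

For a pair as in Lemma \ref{Lem:normal}, let $\Gamma$ be the graph whose vertices are the terms of the $E_j$. It has an edge between any two terms matched by $\theta$, and an edge between the two terms of each cone. Every vertex lies on exactly one edge of the first kind and on at most one of the second. So $\Gamma$ is a disjoint union of cycles of even length and of segments ending at free terms.

\begin{proof}[Proof of Proposition \ref{Prop:objects}]
(a) Put the pair of $X$ in the above form. Along a segment of $\Gamma$ we can choose bases in which $\theta$ is the identity. The segment records a sequence of arcs of $\Delta$ joined by non-trivial boundary paths, each arc being entered at one end and left at the other. This sequence lifts to a geodesic in the tree $\w\Delta$. So the segment contributes a sum of copies of the pair of a string. Let $X_s$ be the sum of all these strings. By Lemma \ref{Lem:pairs} there are morphisms $X_s\to X\to X_s$ with invertible composite. The complement is closed, since $\rho(X_s)=\rho(X)$.

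(b) The graded $H$-module $\h^*(X_H)$ is noetherian, so it is not isomorphic to a proper quotient of itself. Thus $Y_H=0$, and $Y=0$.

(c) Here $X_H$ has no free term on a cycle, so each $\h^*(X_H)e_v$ is finite-dimensional. By \eqref{eq:MV}, so is each $\Hom^*(e_iA,X)$. The claim follows because $Y$ is perfect.

(d) Let $DA$ be the sum of the graded duals of the $e_iAe_j$, with the bimodule structure $(a\xi b)(x)=\xi(bxa)$, without signs. Write $X^-$ for $X$ with the differential negated.

For a finitely generated graded projective module $P$, evaluation identifies the space of module maps $Y\to P\otimes_ADA$ of degree $n$ with the dual of the space of module maps $P\to Y$ of degree $-n$. This pairing is natural without signs. So for a twisted complex $X=(P,\delta)$ and $|f|+|g|=-1$ we have
\[
\langle dg,f\rangle=(-1)^{|f|}\bigl\langle g,\;d_Yf+(-1)^{|f|}f\delta\bigr\rangle.
\]
Passing to cohomology and to direct summands gives, for all perfect $X$ and $Y$,
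\begin{equation}\label{eq:serre}
\Hom(Y,X\Lot_ADA)\cong\Hom_\Bbbk(\Hom(X^-,Y),\Bbbk).
\end{equation}

Choose signs $\varepsilon(v)=-\varepsilon(\bar v)$. Let $\iota$ be the automorphism of $H$ which multiplies each path from $v$ to $v'$ by $\varepsilon(v)\varepsilon(v')$. It preserves $A$. For $y\in K$ put $\operatorname{tr}(y)=\sum_v\varepsilon(v)y_v$, where $y_v$ is the coefficient of $e_v$. Then $\operatorname{tr}(A)=0$, and $\operatorname{tr}(ay)=\operatorname{tr}(y\,\iota(a))$ for $a\in A$. The map $y\mapsto\operatorname{tr}(y\,-)$ sends inverse paths and the $e_v$, up to sign, to the functionals dual to the paths of $A$. Hence it induces an isomorphism of bimodules $K/A\cong{}_\iota DA$.

Put $X^\iota=X\otimes_A{}_\iota A$ and $X^\dagger=(X^\iota)^-$. If $X$ is closed, then $X\Lot_AK=0$, so $X[1]\cong X^\iota\Lot_ADA$. By \eqref{eq:serre} and (c),
\[
\hom(Y,X)=\hom(X^\dagger,Y).
\]

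It remains to show that $X^\dagger\cong X$. Let $(E,\theta)$ be the pair of $X$, in the form of Lemma \ref{Lem:normal}. Multiplying $e_vH$ by $\varepsilon(v)$ gives an isomorphism of bimodules ${}_\iota H\cong H$. It identifies the pair of $X^\dagger$ with $(E^-,-\theta)$. The graph $\Gamma$ is bipartite, so we can give signs to the terms in such a way that the ends of every edge have opposite signs. Multiplication by these signs, together with the identity of $E_0$, is an isomorphism $(E^-,-\theta)\cong(E,\theta)$. Lemma \ref{Lem:pairs} now gives $X^\dagger\cong X$.
\end{proof}

\end{document}
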